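\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fpc}{\Fur L^p(\rd)_{\rm comp}}

\begin{document}

\title[Fourier integral operators on $\Fur L^p$: a short proof]{A short proof of the boundedness of Fourier integral operators on $\Fur L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, Nicola and Rodino proved that non-degenerate Fourier integral operators of order $-d|1/2-1/p|$ are bounded on $\fpc$ and on the modulation space $M^p$, $1\leq p\leq\infty$. We give a short, self-contained proof of both results. The loss of derivatives appears as the cost of H\"older's inequality between $L^p$ and $L^2$ on a dyadic shell. All exponents are treated together, with no interpolation step, no symbolic calculus and no decomposition at the scale $|\eta|^{-1/2}$. A short proof of sharpness is included.
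\end{abstract}

\maketitle

\section{Introduction}

Let $\Fur L^p(\rd)$ be the space of tempered distributions $f$ with $\|f\|_{\Fur L^p}=\|\hat f\|_{L^p}<\infty$, and let $\fpc$ consist of its compactly supported elements. For $p\neq2$, non-affine changes of variables do not in general preserve these spaces \cite{BH,LO}. A loss of derivatives must therefore be expected from a Fourier integral operator (FIO)
\begin{equation}\label{FIO}
Tf(x)=\int e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta .
\end{equation}
The exact loss was found by Cordero, Nicola and Rodino \cite{CNR}, and we work under their hypotheses. The symbol $\sigma\in\cC^\infty(\R^{2d})$ vanishes for $x$ outside a closed ball $B$, and
\begin{equation}\label{symb}
|\partial_x^\alpha\partial_\eta^\beta\sigma(x,\eta)|\leq C_{\alpha,\beta}\la\eta\ra^{m-|\beta|}.
\end{equation}
Denote by $\Lambda_\sigma$ the smallest closed subset of $\rd\times(\rd\setminus\{0\})$ which is conic in $\eta$ and contains the points of $\supp\sigma$ with $\eta\neq0$. The phase $\Phi$ is given on an open conic set $\Lambda$, with $\Lambda_\sigma\subset\Lambda\subset\rd\times(\rd\setminus\{0\})$. There it is real, smooth, positively homogeneous of degree $1$ in $\eta$, and satisfies
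\begin{equation}\label{nondeg}
\det\partial^2_{x,\eta}\Phi(x,\eta)\neq0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CNR}}]\label{thmFL}
Let $\sigma$ and $\Phi$ be as above, $1\leq p\leq\infty$, and
\begin{equation}\label{order}
m\leq-d\left|\frac12-\frac1p\right|.
\end{equation}
Then $\|Tf\|_{\Fur L^p}\lesssim\|f\|_{\Fur L^p}$ for $f\in\cS(\rd)$. Consequently, $T$ has a bounded extension to $\fpc$ if $p<\infty$, and to the closure of $\cC_0^\infty(\rd)$ in $\Fur L^\infty(\rd)_{\rm comp}$ if $p=\infty$.
\end{theorem}

The second result concerns the modulation spaces $M^p$, recalled in Section~\ref{prelim}. We write $\mathcal M^\infty$ for the closure of $\cS(\rd)$ in $M^\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{CNR}}]\label{thmM}
Under the same assumptions, $\|Tf\|_{M^p}\lesssim\|f\|_{M^p}$ for $f\in\cS(\rd)$. Consequently, $T$ has a bounded extension to $M^p$ if $p<\infty$, and to $\mathcal M^\infty$ if $p=\infty$.
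\end{theorem}

We know of two earlier approaches. In \cite{CNR}, each dyadic piece of $T$ is conjugated with a dilation and estimated through its Gabor matrix and the dilation theorem of \cite{ST}. The pieces are summed separately for $p=1$ and $p=\infty$, in the latter case by the composition formula for a pseudodifferential operator and a FIO. Complex interpolation with the $L^2$ theorem gives the other exponents. Nicola \cite{N} reproved Theorem~\ref{thmFL} by cutting each dyadic piece further into spatial boxes of side $2^{-j/2}$, in the manner of Seeger, Sogge and Stein \cite{SSS}. His proof keeps the composition formula, the interpolation and the low-frequency result of \cite{CNR}. It also yields a better threshold under an additional factorization condition, which we do not consider here. The same scheme is applied to complex phases in \cite{COO}.

Both approaches resolve the oscillations of $e^{2\pi i\Phi}$ at the scale $2^{-j/2}$, where $|\eta|\asymp2^j$. Our point is that this is unnecessary. On a set of measure $2^{jd}$, H\"older's inequality compares the $L^p$ and $L^2$ norms at the cost of the factor $2^{jd|1/2-1/p|}$, which is exactly what \eqref{order} allows. The comparison is needed only once: for the output if $p\leq2$, and for the input if $p\geq2$. At the other end it is free, because the symbol has compact support in $x$. Thus it suffices to know that a dyadic piece satisfies an $L^2$ estimate and essentially stays in its own shell. Each of these two facts is one integration by parts in $x$.

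No derivative in $\eta$ falls on the symbol in this argument. Hence $\sigma(x,\eta)\hat f(\eta)$ can be replaced by any amplitude which is smooth in $x$, and Theorem~\ref{thmM} follows from the same estimate with a different amplitude. We use no result about FIOs, not even their $L^2$ boundedness. Besides basic properties of $M^p$, the tools are Plancherel's theorem and the inequalities of H\"older, Young and (for Theorem~\ref{thmM} only) Hausdorff--Young.

The individual ingredients are classical. Passing through $L^2$ on dyadic shells is the idea of the theorems of Bernstein and Sz\'asz on Fourier coefficients; see \cite{Kahane}. It also underlies the known upper bounds for the Fourier--Lebesgue norms of $e^{i\lambda\varphi}$ (see \cite{Kahane,Lebedev}) and the inclusions between modulation spaces and $L^2$-based Besov spaces (see \cite{ST}). Step~1 in Section~\ref{secFL} is the usual $T^*T$ argument of the $L^2$ theory \cite[Chapter IX]{Stein}. Freezing the phase at the centre of a frequency window, as in Section~\ref{secM}, is a device familiar from \cite{BGOR}. What we add is the observation that these ingredients alone give both theorems, including the endpoint order and $p=1,\infty$.

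Section~\ref{prelim} contains the definitions and three elementary lemmas. The main estimate and Theorem~\ref{thmFL} are proved in Section~\ref{secFL}, and Theorem~\ref{thmM} in Section~\ref{secM}. Section~\ref{sharp} shows that \eqref{order} cannot be relaxed.

\medskip
\textbf{Notation.} We set $\hat f(\eta)=\int f(t)e^{-2\pi it\eta}\,dt$, $\la\eta\ra=(1+|\eta|^2)^{1/2}$ and $\la f,h\ra=\int f\bar h$. The exponent conjugate to $p$ is $p'$. We write $X\lesssim Y$ if $X\leq CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $d$, $p$, $\Phi$, $\sigma$ and on fixed auxiliary choices, but not on the functions being estimated or on the dyadic index.

\section{Function spaces and preliminaries}\label{prelim}

\subsection{Modulation spaces}
For a non-zero window $g\in\cS(\rd)$, put
\[
V_gf(y,\omega)=\int f(t)\overline{g(t-y)}e^{-2\pi it\omega}\,dt,\qquad \|f\|_{M^p}=\|V_gf\|_{L^p(\R^{2d})}.
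\]
The tempered distributions with finite norm form the Banach space $M^p$. We take three facts from \cite[Chapter 11]{G}: different windows give equivalent norms; $\cS(\rd)$ is dense in $M^p$ for $p<\infty$; and $V_gf\in\cS(\R^{2d})$ when $f\in\cS(\rd)$. The next lemma is well known too (see \cite{O}).

\begin{lemma}\label{local}
For smooth functions $u$ supported in a fixed compact set $K$, we have $\|u\|_{M^p}\asymp\|u\|_{\Fur L^p}$.
\end{lemma}

\begin{proof}
Choose $g\in\cC_0^\infty(\rd)$ with $g(t-y)=1$ for $t\in K$, $|y|\leq1$. The function $V_gu(y,\cdot)$ is the Fourier transform of $u\,\overline{g(\cdot-y)}$. It equals $\hat u$ for $|y|\leq1$, it vanishes for $y$ outside a fixed compact set, and by Young's inequality its $L^p$ norm is at most $\|\hat g\|_{L^1}\|\hat u\|_{L^p}$.
\end{proof}

\subsection{Non-stationary phase}
We need the following standard estimate (cf.\ \cite[Theorem 7.7.1]{H}).

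\begin{lemma}\label{nsp}
Let $N\geq1$ and $\lambda\geq0$. Let $a$ be smooth and supported in $B$, and let $\psi$ be smooth and real. Suppose that on $\supp a$
\[
|\nabla\psi|\gtrsim\lambda,\qquad|\partial^\alpha\psi|\lesssim\lambda\quad(1\leq|\alpha|\leq N+1).
\]
Then $\left|\int e^{2\pi i\psi}a\,dx\right|\lesssim\la\lambda\ra^{-N}\|a\|_{\cC^N}$.
\end{lemma}

\begin{proof}
We may assume $\lambda\geq1$. The vector field $X=\lambda\nabla\psi/|\nabla\psi|^2$ and its derivatives of order at most $N$ are $O(1)$ on $\supp a$, and $X\cdot\nabla e^{2\pi i\psi}=2\pi i\lambda e^{2\pi i\psi}$. Integrate by parts $N$ times.
\end{proof}

\subsection{The phase}
The set $\Lambda_\sigma\cap\{|\eta|=1\}$ is compact. Fix $0<\epsilon\leq1$ such that its closed $\epsilon$-neighbourhood $E$ in $\rd\times\mathbb S^{d-1}$ lies in $\Lambda$, and put
\[
\Sigma=\{(x,\eta):\ \eta\neq0,\ (x,\eta/|\eta|)\in E\}.
\]
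Multiply $\Phi$ by $\theta(x,\eta/|\eta|)$, where $\theta$ is a real smooth function on $\rd\times\mathbb S^{d-1}$, compactly supported in $\Lambda$ and equal to $1$ near $E$. This changes neither $T$ nor the validity of \eqref{nondeg} on $\Sigma$. We extend the new phase by zero to $\R^{2d}$ and still call it $\Phi$. By homogeneity,
\begin{equation}\label{hom}
|\partial_x^\alpha\partial_\eta^\beta\Phi(x,\eta)|\leq C_{\alpha,\beta}|\eta|^{1-|\beta|},\qquad x\in\rd,\ \eta\neq0.
\end{equation}
In particular $T$ maps $\cS(\rd)$ to smooth functions supported in $B$. The cases $|\beta|\leq1$ of \eqref{hom} give
\begin{equation}\label{lip}
|\partial_x^\alpha\Phi(x,\eta)-\partial_x^\alpha\Phi(x,\zeta)|\leq C_\alpha|\eta-\zeta|,\qquad x,\eta,\zeta\in\rd .
\end{equation}
Non-degeneracy enters only through the following lemma.

\begin{lemma}\label{geom}
There is $\delta>0$ such that, for $(x,\eta)\in\Sigma$,
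\begin{align}
|\nabla_x\Phi(x,\eta)|&\asymp|\eta|,\label{size}\\
|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x,\zeta)|&\gtrsim|\eta-\zeta|\quad\text{if }|\eta-\zeta|\leq\delta|\eta|.\label{sep}
\end{align}
\end{lemma}

\begin{proof}
Let $H=\partial^2_{x,\eta}\Phi(x,\eta)$. By \eqref{nondeg}, homogeneity and the compactness of $E$, we have $|Hv|\asymp|v|$ uniformly on $\Sigma$. Euler's identity $\nabla_x\Phi(x,\eta)=H\eta$ gives \eqref{size}. For $|\eta-\zeta|\leq|\eta|/2$, Taylor's formula and \eqref{hom} give
\[
\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x,\zeta)=H(\eta-\zeta)+O\big(|\eta-\zeta|^2/|\eta|\big),
\]
whence \eqref{sep} for small $\delta$.
\end{proof}

\section{Boundedness on $\Fur L^p$}\label{secFL}

Both theorems rest on the following estimate.

\begin{proposition}\label{main}
Assume \eqref{order} and fix $R\geq1$. Let $b(x,\eta)$ be continuous on $\R^{2d}$ together with all its $x$-derivatives, and let $0\leq F\in L^1\cap L^p(\rd)$. Suppose that
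\begin{itemize}
\item[(i)] $b(x,\eta)=0$ if $x\notin B$, and also if $|\eta|\geq R$ and $(x,\eta)\notin\Sigma$;
\item[(ii)] $|\partial_x^\alpha b(x,\eta)|\leq\la\eta\ra^mF(\eta)$ for $|\alpha|\leq2d+2$.
\end{itemize}
Then the function $u(x)=\int e^{2\pi i\Phi(x,\eta)}b(x,\eta)\,d\eta$ satisfies
\[
\|\hat u\|_{L^p}\lesssim\|F\|_{L^p},
\]
with a constant independent of $b$ and $F$.
\end{proposition}

\begin{proof}
The part of the integral over $|\eta|<R$ is supported in $B$. By \eqref{hom} and (ii), its $\cC^{d+1}$ norm is $\lesssim\int_{|\eta|<R}F\lesssim\|F\|_{L^p}$. Its Fourier transform is therefore $O(\la\xi\ra^{-d-1}\|F\|_{L^p})$, which is acceptable.

Partition the shell $\{R\leq|\eta|<2R\}$ into finitely many Borel sets of diameter at most $\delta R$. Fix one of them, say $Q$, and put
\[
Q_j=2^jQ,\qquad u_j(x)=\int_{Q_j}e^{2\pi i\Phi(x,\eta)}b(x,\eta)\,d\eta,\qquad j\geq0.
\]
The series $\sum_ju_j$ converges in $L^1$, so it suffices to estimate $\sum_j\hat u_j$. The sets $Q_j$ are disjoint, and for $\eta,\zeta\in Q_j$ we have $|\eta|\asymp2^j$ and $|\eta-\zeta|\leq\delta|\eta|$. By \eqref{size} there is $L>1$, independent of $j$, such that
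\begin{equation}\label{L}
2L^{-1}2^j\leq|\nabla_x\Phi(x,\eta)|\leq\tfrac12L2^j\qquad\text{if }\eta\in Q_j,\ (x,\eta)\in\Sigma.
\end{equation}
Set $A_j=\{\xi:\ L^{-1}2^j\leq|\xi|\leq L2^j\}$.

\medskip\noindent
\textbf{Step 1: an $L^2$ estimate.} We have
\[
\|u_j\|_{L^2}^2=\int_{Q_j}\int_{Q_j}\left(\int e^{2\pi i(\Phi(x,\eta)-\Phi(x,\zeta))}b(x,\eta)\overline{b(x,\zeta)}\,dx\right)d\eta\,d\zeta.
\]
By \eqref{lip} and \eqref{sep}, Lemma~\ref{nsp} applies to the inner integral with $\lambda=|\eta-\zeta|$. Hence, for $1\leq r\leq2$,
\begin{equation}\label{L2}
\|u_j\|_{L^2}^2\lesssim2^{2jm}\int_{Q_j}\int_{Q_j}\frac{F(\eta)F(\zeta)}{\la\eta-\zeta\ra^{d+1}}\,d\eta\,d\zeta\lesssim2^{2jm}\|F\|_{L^r(Q_j)}^2 .
\end{equation}
The last step is Young's inequality, since $r'/2\geq1$ and $\la\cdot\ra^{-d-1}\in L^{r'/2}$.

\medskip\noindent
\textbf{Step 2: inside $A_j$.} If $p\leq2$, H\"older's inequality on $A_j$, Plancherel's theorem and \eqref{L2} with $r=p$ give
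\[
\|\hat u_j\|_{L^p(A_j)}\lesssim2^{jd(1/p-1/2)}\|u_j\|_{L^2}\lesssim2^{jd(1/p-1/2)+jm}\|F\|_{L^p(Q_j)}.
\]
Let $p\geq2$. Since $u_j$ is supported in $B$, both $\|\hat u_j\|_{L^2}$ and $\|\hat u_j\|_{L^\infty}\leq\|u_j\|_{L^1}$ are $\lesssim\|u_j\|_{L^2}$. So \eqref{L2} with $r=2$ and H\"older's inequality on $Q_j$ give
\[
\|\hat u_j\|_{L^p}\lesssim\|u_j\|_{L^2}\lesssim2^{jd(1/2-1/p)+jm}\|F\|_{L^p(Q_j)}.
\]
In both cases, by \eqref{order},
\begin{equation}\label{inside}
\|\hat u_j\|_{L^p(A_j)}\lesssim\|F\|_{L^p(Q_j)}.
\end{equation}

\medskip\noindent
\textbf{Step 3: outside $A_j$.} Let $\xi\notin A_j$, $\eta\in Q_j$ and $(x,\eta)\in\Sigma$. By \eqref{L}, one of $|\xi|$ and $|\nabla_x\Phi(x,\eta)|$ is at least twice the other, so $|\nabla_x\Phi(x,\eta)-\xi|\gtrsim|\xi|+|\eta|$. Apply Lemma~\ref{nsp} to the phase $\Phi(x,\eta)-x\xi$ and the amplitude $b(x,\eta)$, with $\lambda=|\xi|+|\eta|$ and $N=2d+2$. As $m\leq0$, integration over $\eta\in Q_j$ yields
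\begin{equation}\label{outside}
|\hat u_j(\xi)|\lesssim\la\xi\ra^{-d-1}\int_{Q_j}\la\eta\ra^{-d-1}F(\eta)\,d\eta,\qquad\xi\notin A_j .
\end{equation}

\medskip
We now sum over $j$. By \eqref{outside} and H\"older's inequality,
\[
\sum_j|\hat u_j(\xi)|\lesssim\sum_j\mathbf 1_{A_j}(\xi)|\hat u_j(\xi)|+\la\xi\ra^{-d-1}\|F\|_{L^p}.
\]
The shells $A_j$ have bounded overlap. Therefore, by \eqref{inside},
\[
\Big\|\sum_j\hat u_j\Big\|_{L^p}\lesssim\Big\|\big(\|F\|_{L^p(Q_j)}\big)_j\Big\|_{\ell^p}+\|F\|_{L^p}\leq2\|F\|_{L^p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFL}]
For $f\in\cS(\rd)$, apply Proposition~\ref{main} with $R=1$, $b(x,\eta)=\sigma(x,\eta)\hat f(\eta)$ and $F=C|\hat f|$. This gives the estimate. Since $Tf$ is always smooth and supported in $B$, the extensions follow by density.
\end{proof}

\section{Boundedness on $M^p$}\label{secM}

The next lemma takes care of the singularity of the phase at $\eta=0$. Results of this kind appear in \cite[Theorem 9]{BGOR} and \cite[Lemma 3.2]{MNRTT}; we give a direct proof.

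\begin{lemma}\label{origin}
Let $h$ be continuous on $\rd$, supported in a ball of radius $1$ and smooth away from the origin, with
\[
|\partial^\beta h(\eta)|\leq1+|\eta|^{1-d},\qquad\eta\neq0,\ |\beta|\leq d.
\]
Then $\|\hat h\|_{L^r}\leq C_d$ for all $1\leq r\leq\infty$.
\end{lemma}

\begin{proof}
Let $q=1+1/d\in(1,2]$. Since $(d-1)q<d$, the functions $\partial^\beta h$, $|\beta|\leq d$, have norm $O(1)$ in $L^1\cap L^q$. They are the distributional derivatives of $h$: for $d=1$ because $h$ is Lipschitz, and for $d\geq2$ by integration by parts along the lines parallel to the axes, almost all of which miss the origin. The inequalities of H\"older and Hausdorff--Young now give
\[
\|\hat h\|_{L^1}\leq\|\la\cdot\ra^{-d}\|_{L^q}\|\la\cdot\ra^d\hat h\|_{L^{q'}}\lesssim\sum_{|\beta|\leq d}\|\partial^\beta h\|_{L^q}\lesssim1 .
\]
Also $\|\hat h\|_{L^\infty}\leq\|h\|_{L^1}\lesssim1$, and the other values of $r$ follow.
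\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM}]
Choose the window $g$ so that $\varphi=\hat g$ is real, supported in the unit ball, and $\int\varphi^2=1$. For $f\in\cS(\rd)$ define $f_\omega$ by $\hat f_\omega(\eta)=\varphi(\eta-\omega)\hat f(\eta)$. By Parseval's formula $|f_\omega(y)|=|V_gf(y,\omega)|$. Hence the function $F(\omega)=\|f_\omega\|_{L^p}$ is rapidly decreasing, and $\|F\|_{L^p}=\|f\|_{M^p}$.

Inserting $\hat f(\eta)=\int\varphi(\eta-\omega)\hat f_\omega(\eta)\,d\omega$ in \eqref{FIO}, we get
\[
Tf(x)=\int e^{2\pi i\Phi(x,\omega)}b(x,\omega)\,d\omega,
\]
where
\[
b(x,\omega)=\int e^{2\pi i\Psi}\sigma(x,\eta)\varphi(\eta-\omega)\hat f_\omega(\eta)\,d\eta,\qquad\Psi=\Phi(x,\eta)-\Phi(x,\omega).
\]
The amplitude $b$ and its $x$-derivatives are continuous. We check conditions (i) and (ii) of Proposition~\ref{main}.

If $b(x,\omega)\neq0$, then $(x,\eta)\in\supp\sigma$ for some $\eta$ with $|\eta-\omega|\leq1$. So $x\in B$. If moreover $|\omega|\geq R:=2/\epsilon$, then $\eta\neq0$ and $\big|\eta/|\eta|-\omega/|\omega|\big|\leq2/|\omega|\leq\epsilon$, so $(x,\omega)\in\Sigma$. This is (i).

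For (ii), fix $x$, $\omega$ and $|\alpha|\leq2d+2$, and put
\[
h(\eta)=\partial_x^\alpha\big[e^{2\pi i\Psi}\sigma(x,\eta)\varphi(\eta-\omega)\big].
\]
This is a continuous function supported in $|\eta-\omega|\leq1$. For $|\beta|\leq d$ and $\eta\neq0$ in that ball, $e^{-2\pi i\Psi}\partial^\beta h$ is a linear combination of products of
\begin{itemize}
\item one derivative of $\sigma(x,\eta)\varphi(\eta-\omega)$, which is $O(\la\omega\ra^m)$ by \eqref{symb};
\item factors $\partial_x^\gamma\Psi$, which are $O(1)$ by \eqref{lip};
\item factors $\partial_x^{\gamma_k}\partial_\eta^{\beta_k}\Phi(x,\eta)$ with $|\beta_k|\geq1$ and $\sum_k|\beta_k|\leq d$, whose product is $O(1+|\eta|^{1-d})$ by \eqref{hom}.
\end{itemize}
Lemma~\ref{origin} therefore gives $\|\hat h\|_{L^{p'}}\lesssim\la\omega\ra^m$, uniformly in $x$ and $\omega$. Hence
\[
|\partial_x^\alpha b(x,\omega)|=\left|\int h\hat f_\omega\,d\eta\right|=\left|\int\hat hf_\omega\,dy\right|\lesssim\la\omega\ra^mF(\omega),
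\]
which is (ii), up to a constant factor.

By Lemma~\ref{local} and Proposition~\ref{main},
\[
\|Tf\|_{M^p}\lesssim\|Tf\|_{\Fur L^p}\lesssim\|F\|_{L^p}=\|f\|_{M^p}.
\]
Since $T$ maps $\cS(\rd)$ into itself, the extensions follow by density.
\end{proof}

\begin{remark}
The gain $\la\eta\ra^{-|\beta|}$ in \eqref{symb} was never used. Both theorems hold if $|\partial_x^\alpha\partial_\eta^\beta\sigma|\lesssim\la\eta\ra^m$ for $|\alpha|\leq2d+2$ and $|\beta|\leq d$, the smoothness and support assumptions being unchanged. For Theorem~\ref{thmFL} the bounds with $\beta=0$ suffice.
\end{remark}

\section{Sharpness of the results}\label{sharp}

The following result is also due to \cite{CNR}. As there, the counterexample is a change of variables. Choosing it quadratic avoids van der Corput's lemma, and a positive pairing avoids the symbolic calculus for $p>2$.

\begin{proposition}
Let $d\geq1$, $1\leq p\leq\infty$ and $m>-d|1/2-1/p|$. There is a FIO of order $m$, with $\sigma$ and $\Phi$ as in the Introduction and $\Phi$ linear in $\eta$, which is unbounded on the corresponding spaces of Theorems~\ref{thmFL} and~\ref{thmM}.
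\end{proposition}

\begin{proof}
Let $\rho(x)=x_1+|x|^2/2$. The Fourier transform of $e^{2\pi in\rho}$, $n\geq1$, has constant modulus $n^{-d/2}$. So, for fixed $a\in\cC_0^\infty(\rd)$,
\begin{equation}\label{chirp}
\|ae^{2\pi in\rho}\|_{\Fur L^q}\lesssim n^{-d(1/2-1/q)},\qquad2\leq q\leq\infty.
\end{equation}
Indeed, this follows from Young's inequality for $q=\infty$, from Plancherel's theorem for $q=2$, and then from H\"older's inequality in between.

The map $x\mapsto(\rho(x),x_2,\dots,x_d)$ is a diffeomorphism between two neighbourhoods of the origin. Let $\kappa:U\to V$ be this map if $p\leq2$, and its inverse if $p>2$. Take a real non-zero $G\in\cC_0^\infty(U)$. The phase $\kappa(x)\eta$, defined for $x\in U$, and the symbol $G(x)\la\eta\ra^m$ satisfy our hypotheses, and
\[
Tf=G\cdot(\la D\ra^mf)\circ\kappa .
\]
Put $a=(G^2/|\det\kappa'|)\circ\kappa^{-1}\in\cC_0^\infty(V)$ and
\begin{align*}
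f_n(y)&=a(y)e^{2\pi iny_1},&h_n(x)&=G(x)e^{2\pi in\rho(x)}&&\text{if }p\leq2,\\
f_n(y)&=a(y)e^{2\pi in\rho(y)},&h_n(x)&=G(x)e^{2\pi inx_1}&&\text{if }p>2.
\end{align*}
In both cases the substitution $y=\kappa(x)$ gives
\[
I_n:=\la Tf_n,h_n\ra=\big\la\la D\ra^mf_n,f_n\big\ra=\int\la\eta\ra^m|\hat f_n(\eta)|^2\,d\eta .
\]
Suppose that $T$ is bounded on one of the spaces in question. All the functions $f_n$ and $Tf_n$ are supported in a fixed compact set, so by Lemma~\ref{local} and \eqref{chirp},
\begin{equation}\label{upper}
I_n\lesssim\|f_n\|_{\Fur L^p}\|h_n\|_{\Fur L^{p'}}\lesssim n^{-d|1/2-1/p|}.
\end{equation}
If $p\leq2$, then $\hat f_n$ is the translate of $\hat a$ by $(n,0,\dots,0)$, so $I_n\gtrsim n^m$. If $p>2$, we use that $\|f_n\|_{L^2}=\|a\|_{L^2}$ and $\|\nabla f_n\|_{L^2}\lesssim n$. By Chebyshev's inequality, at least half of the mass of $|\hat f_n|^2$ lies in a ball $|\eta|\leq Cn$, so $I_n\gtrsim n^{\min(m,0)}$. Either bound contradicts \eqref{upper} as $n\to\infty$.
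\end{proof}

\end{document}
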